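\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{array}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf H}
\newcommand{\La}{\mathfrak a}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lt}{\mathfrak t}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\U}[1]{\mathbf{U}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\OG}[1]{\mathbf{O}(#1)}
\newcommand{\Spin}[1]{\mathbf{Spin}(#1)}
\newcommand{\G}{\mathbf{G}_2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Toric reductions of arbitrary representations]{Toric reductions of arbitrary\\ representations of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We classify the representations of compact Lie groups whose orbit space is isometric to that of a finite extension of a torus, assuming neither irreducibility nor connectedness. After passing to the identity component, they are orbit-equivalent to products of polar representations and of representations that act on an isoparametric submanifold with an interval or a torus as orbit space. We list the factors and show that a toric reduction can always be realized on a generalized section.
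\end{abstract}

\maketitle

\section{Introduction}

Let $\rho:G\to\OG V$ be a representation of a compact Lie group on a Euclidean space. A linear subspace $\Sigma$ is a \emph{generalized section} if it contains regular points and contains the normal space to the orbit at each of them~\cite{GOT}. Suppose that $\Sigma$ is minimal with this property, and let $\bar G_\Sigma\subset\OG\Sigma$ be the group induced by its stabilizer $G_\Sigma$. Then $\Sigma/\bar G_\Sigma$ is isometric to $V/G$, and $\dim\bar G_\Sigma$ is called the \emph{copolarity} of $\rho$. Copolarity zero means that $\rho$ is \emph{polar}. This case is well understood. A representation is polar as soon as its orbit space is isometric to that of a finite linear group (see~\cite[\S2.3]{GL1}), and Dadok~\cite{D} proved that connected polar groups have the same orbits as isotropy representations of symmetric spaces.

Gorodski and Lytchak~\cite{GL1} proposed to organize representations according to the smallest groups that produce their orbit spaces. After finite groups come the finite extensions of tori. In~\cite{GL2} they settled this case for irreducible representations of connected groups: the non-polar examples are those acting with cohomogeneity one on an isoparametric submanifold, and they form a short list. Without irreducibility there are partial results. Straume~\cite{Str} treated cohomogeneity three. Panelli and Pomrehn~\cite{PP} determined the possible cohomogeneities when the torus has dimension one or two. The reducible case is also the subject of Panelli's thesis~\cite{Pan}. We have not been able to consult its full text; to our knowledge it contains structural results, which overlap with Subsection~\ref{necessity} below, and the classification for simple groups.

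Here we remove both irreducibility and connectedness. The orbit space of the isoparametric submanifold may now be a torus of any dimension, and there are indecomposable examples of cohomogeneity one on it with any number of summands. By a \emph{direct product} we mean a representation $(G_1\times G_2,V_1\oplus V_2)$. Two representations are \emph{orbit-equivalent} if an isometry matches their orbits. Tori are allowed to be trivial.

\begin{thm}\label{main}
For a representation $\rho:G\to\OG V$ of a compact Lie group, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $V/G$ is isometric to the orbit space $W/H$ of a representation of a compact Lie group $H$ whose identity component is a torus.
\item[(b)] For a minimal generalized section $\Sigma$, the identity component of $\bar G_\Sigma$ is a torus.
\item[(c)] The restriction of $\rho$ to $G^\circ$ is orbit-equivalent to a direct product of a polar representation and of representations of connected groups, each of which preserves a full isoparametric submanifold and acts on it with orbit space homeomorphic to a compact interval or to a torus.
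\item[(d)] The restriction of $\rho$ to $G^\circ$ is orbit-equivalent to a direct product of a polar representation and of members of the four families below.
\end{enumerate}
\begin{enumerate}
\item[(i)] The groups $K_1^{ss}\times\dots\times K_s^{ss}\times Z$ acting on $V_1\oplus\dots\oplus V_s$. Here $Z$ is any subtorus of the group $\U1^s$ of scalar multiplications on the summands, and each $(K_j^{ss},V_j)$ is the semisimple part of the isotropy representation of an irreducible Hermitian symmetric space of tube type:
\[\begin{array}{|c|c|c|}
\hline
K_j^{ss} & V_j & \textsl{Conditions}\\
\hline
\{1\} & \C & -\\
\SO n & \C^n & n\geq3\\
\SU n & S^2\C^n & n\geq3\\
\SU{2n} & \Lambda^2\C^{2n} & n\geq3\\
\SU n\times\SU n & \C^n\otimes_\C\C^n & n\geq3\\
\mathbf E_6 & \C^{27} & -\\
\hline
\end{array}\]
\item[(ii)] The irreducible representations
\[\begin{array}{|c|c|c|}
\hline
G & V & \textsl{Conditions}\\
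\hline
\SO2\times\Spin9 & \R^2\otimes\R^{16} & -\\
\U2\times\SP n & \C^2\otimes_\C\C^{2n} & n\geq2\\
\SU2\times\SP n & S^3\C^2\otimes_\Q\C^{2n} & n\geq2\\
\SO3\times\G & \R^3\otimes\R^7 & -\\
\SO4\times\Spin7 & \R^4\otimes\R^8 & -\\
\hline
\end{array}\]
\item[(iii)] The reducible representations below. In each line one simple factor acts on all summands, and every other factor acts only on the summand on its side.
{\small
\[\begin{array}{|c|c|c|}
\hline
G & V & \textsl{Conditions}\\
\hline
\U1\times\SU n\times\U1 & \C^n\oplus\C^n & n\geq3\\
\SP1\times\SP n\times\SP1 & \Q^n\oplus\Q^n & n\geq3\\
\SP k\times\SP2 & (\Q^k\otimes_\Q\Q^2)\oplus\R^5 & k\geq1\\
\SP k\times\SP2\times\SP l & (\Q^k\otimes_\Q\Q^2)\oplus(\Q^2\otimes_\Q\Q^l) & k,l\geq1\\
\U1\times\SU4\times\SO2 & \C^4\oplus(\R^6\otimes\R^2) & -\\
\U2\times\SU4 & (\C^2\otimes_\C\C^4)\oplus\R^6 & -\\
\Spin7\times\SO3 & \R^8\oplus(\R^7\otimes\R^3) & -\\
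\SO2\times\Spin7 & (\R^2\otimes\R^8)\oplus\R^7 & -\\
\Spin8\times\SO4 & \R^8_+\oplus(\R^8_-\otimes\R^4) & -\\
\SO2\times\Spin8\times\SO2 & (\R^2\otimes\R^8_+)\oplus(\R^8_-\otimes\R^2) & -\\
\Spin8 & \R^8_0\oplus\R^8_+\oplus\R^8_- & -\\
\Spin9 & \R^{16}\oplus\R^9 & -\\
\U1\times\Spin{10} & \C^{16}\oplus\R^{10} & -\\
\hline
\end{array}\]}
\item[(iv)] Chains and cycles. Let $(q_0,\dots,q_l)\in\SP1^{l+1}$ act on $\Q^l$ by $x_i\mapsto q_{i-1}x_iq_i^{-1}$. A \emph{cycle} is the restriction to the subgroup $q_0=q_l$, where $l\geq2$. A \emph{chain} is
\[(N\times\SP1^{l+1}\times N',\ E\oplus\Q^l\oplus E'),\qquad l\geq0,\]
where $q_0$ acts on $E$, $q_l$ acts on $E'$, and each of $(N\times\SP1,E)$ and $(N'\times\SP1,E')$ is either $(\SP1,\R^3)$ or $(\U m\times\SP1,\C^m\otimes_\C\C^2)$ for some $m\geq1$.
\end{enumerate}
\end{thm}

The theorem of~\cite{GL2}, which we use, states that for a non-polar irreducible representation of a connected group the following are equivalent: condition~(a); being contained in a connected polar group of cohomogeneity one less; acting with cohomogeneity one on an isoparametric submanifold; and appearing in~(ii) or in the last four lines of the table in~(i). The non-polar irreducible representations of cohomogeneity three are the first three lines of~(ii).

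A representation of a group of least dimension among all those with orbit space isometric to $V/G$ is a \emph{minimal reduction} of $\rho$, and this dimension is the \emph{abstract copolarity}~\cite{GL1}.

\begin{cor}\label{cor}
If $\rho$ satisfies the conditions of Theorem~\ref{main}, then its copolarity equals its abstract copolarity, and all its minimal reductions have toric identity component. A member of \textup{(ii)}, \textup{(iii)} or \textup{(iv)} of cohomogeneity $c$ has copolarity $c-2$.
\end{cor}

The first statement applies whenever the abstract copolarity is at most two; the case of abstract copolarity two was left open in~\cite{PP}.

In~\cite{GL2}, the existence of a toric reduction for a cohomogeneity one action is read off from the classification. We prove it beforehand, by passing to slice representations of cohomogeneity three (Proposition~\ref{key}), and this in turn keeps the classification short. The use of involutions in Subsection~\ref{necessity} follows~\cite{GL1,PP}. The copies of $\Q$ in~(iv) are analogous to the expansions of hyperpolar actions studied by Kollross~\cite{Ko}.

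\section{Non-classifying arguments}

\subsection{Generalized sections}\label{sections}
We regard groups as closed subgroups of $\OG V$, passing to finite covers when convenient, and write $c(G,V)$ for the cohomogeneity. Connected groups $G\subset G'$ of equal cohomogeneity have the same orbits.

The following facts can be found in~\cite{GOT} and~\cite[\S2.3]{GL1}. Every regular point lies in exactly one minimal generalized section, $G$ permutes these sections transitively, and $\bar G_\Sigma$ has trivial principal isotropy groups. The last fact implies that $\bar G_\Sigma$ depends only on the orbits of $G$, as one sees by comparing $G$ with the group of all orthogonal maps preserving each orbit. Clearly (b) implies~(a).

At regular points the normal space to the orbit is spanned by gradients of invariant polynomials. Hence a subspace is a generalized section as soon as it contains the normal spaces at all points of one of its non-empty open subsets.

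We shall need a result of Straume (\cite{Str}; see~\cite[\S2.3]{GL1}): \emph{representations of cohomogeneity at most two are polar, and those of cohomogeneity three have copolarity at most one.}

Note also that a connected non-polar group $G$ with $c(G,V)=3$ lies in a connected polar group of cohomogeneity two without non-zero fixed vectors. If $G$ is irreducible, this is in~\cite{GL2}. If $V=U\oplus U^\perp$ is a non-trivial invariant decomposition, then $c(G,U)=c(G,U^\perp)=1$, for otherwise $G$ would have the orbits of the product of its two restrictions, which are polar. So we can take $\SO U\times\SO{U^\perp}$.

\begin{lem}\label{ext}
Condition \textup{(b)} passes to direct products. It also passes to $G$ from a closed normal subgroup $N$ such that $(G/N)^\circ$ is abelian.
\end{lem}

\begin{proof}
Let $\Sigma$ be a minimal generalized section of $N$. The group $G$ permutes such sections, so $G=N\cdot G_\Sigma$ and $\bar G_\Sigma/\bar N_\Sigma$ is a quotient of $G/N$. Thus the Lie algebra of the compact group $\bar G_\Sigma$ is solvable, hence abelian.

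Now $\Sigma$ is a generalized section of $G$ and contains a minimal one, $\Sigma'$. Since $\Sigma'$ meets all $G$-orbits, it contains an $N$-regular point $p$. If $g\Sigma'=\Sigma'$, then $\Sigma$ and $g\Sigma$ share the $N$-regular point $gp$, so they coincide. Therefore $\bar G_{\Sigma'}$ is a subquotient of $\bar G_\Sigma$.

For a direct product, apply the argument of the last paragraph to the sum $\Sigma$ of minimal generalized sections of the factors.
\end{proof}

\subsection{Cohomogeneity one actions on isoparametric orbits}\label{roots}
Let $K\subset\OG V$ be connected and polar, without non-zero fixed vectors. We always enlarge $K$ to the maximal connected group with the same orbits. Then $K=K_1\times\dots\times K_s$ acts on $V=V_1\oplus\dots\oplus V_s$ as a product of isotropy representations of irreducible symmetric spaces, with $K_j=\SO{V_j}$ in rank one~\cite{D,EH}.

We recall the standard description of the orbits~\cite{PT,BCO}. Fix a section $\La$, with Weyl group $\mathcal W$. Let $F=F_1\times\dots\times F_s$ be the $K$-orbit of the inclusion $\La\to V$ in $\mathrm{Hom}(\La,V)$. For regular $x\in\La$, the evaluation $f\mapsto f(x)$ identifies $F$ with the principal orbit $Kx$. For each mirror of $\mathcal W$ choose a unit normal $h_\alpha\in\La$, and call $\alpha=\langle h_\alpha,\cdot\rangle$ a \emph{root}. There are $K$-invariant distributions $D_\alpha$ and orthogonal decompositions
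\[TF=\bigoplus_\alpha D_\alpha,\qquad V=f(\La)\oplus\bigoplus_\alpha E_\alpha(f)\quad(f\in F),\]
such that the differential of $f\mapsto f(x)$ maps $D_\alpha$ to $E_\alpha(f)$ by $\alpha(x)$ times an isomorphism independent of $x$. The group $\mathcal W$ acts on $F$ by precomposition, commutes with $K$ and permutes the $D_\alpha$.

Let $\La'\subset\La$ be spanned by some of the $h_\alpha$, and let $R'$ be the set of roots $\gamma$ with $h_\gamma\in\La'$. Given $f\in F$, let $K'$ be the identity component of the isotropy group at a generic point $z$ of $f(\La'^\perp)$. Then $K'$ fixes $f(\La'^\perp)$ pointwise and acts polarly on
\[V'=f(\La')\oplus\bigoplus_{\gamma\in R'}E_\gamma(f)\]
with section $f(\La')$. The orbit $F'=K'f$ is a leaf of $\bigoplus_{\gamma\in R'}D_\gamma$. If $\La'$ is a line, $K'$ is transitive on the unit sphere of $V'$.

Suppose that a connected subgroup $G\subset K$ acts on $F$ with cohomogeneity one. Call $\alpha$ \emph{active} if $D_\alpha$ is not everywhere tangent to the principal $G$-orbits. Let $n\geq1$ be the number of active roots.

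\begin{prop}\label{key}
In this situation:
\begin{enumerate}
\item The active roots are mutually orthogonal, and $\mathcal W$ permutes them up to sign. In particular, if $K$ is irreducible then $n=\dim\La$.
\item $G$ satisfies \textup{(b)} and has copolarity $n-1$.
\item If $n\geq3$, then every $G$-invariant subspace is $K$-invariant, and $K$ is uniquely determined by $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Invariance under $\mathcal W$ holds because $\mathcal W$ commutes with $G$. Let $F_0$ be the set of points on principal $G$-orbits at which all active $D_\alpha$ are transversal to the orbit. It is open and dense, by analyticity. For $f\in F_0$, a non-zero covector annihilating $T_f(Gf)$ determines vectors $u_\alpha\in E_\alpha(f)$, non-zero exactly for the active roots, such that for all regular $x\in\La$ the normal space to the $G$-orbit at $f(x)$ is
\begin{equation}\label{normal}
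f(\La)\oplus\R\sum_\alpha\frac{u_\alpha}{\alpha(x)}.
\end{equation}
The points $f(x)$ are $G$-regular. A generalized section through one of them contains $f(\La)$, hence all of them. As the functions $1/\alpha$ are linearly independent, it contains
\[\Sigma(f)=f(\La)\oplus\bigoplus_\alpha\R u_\alpha.\]
For active $\alpha$, consider the plane $P_\alpha(f)=\R f(h_\alpha)\oplus\R u_\alpha$.

\emph{Slices.} Let $\La'$ be spanned by $h_\alpha$ and $h_\beta$, where $\alpha$, $\beta$ are active and possibly equal. With the notation above, put $G'=(G\cap K')^\circ$. For $X\in\Lg$, the vector $Xf$ is tangent to $F'$ if and only if $Xz=0$. Hence
\[T_f(G'f)=T_f(Gf)\cap T_fF',\]
and this is a hyperplane in $T_fF'$. The group $G'_f\subset G_f$ acts trivially on the quotient line, so $G'f$ is a principal orbit in $F'$. Therefore $c(G',V')=\dim\La'+1$, and \eqref{normal} holds for $G'$ with $\La'$ in place of $\La$ and the sum taken over $R'$. As before, the minimal generalized section of $G'$ through a regular point of $f(\La')$ contains
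\[\Sigma'(f)=f(\La')\oplus\bigoplus_{\gamma\in R'}\R u_\gamma.\]
By Straume's result that section has dimension $2$ if $\alpha=\beta$, and at most $4$ otherwise. So it equals $\Sigma'(f)$, and $\alpha$, $\beta$ are the only active roots in $R'$. If $\alpha\neq\beta$, the reflection in $\alpha$ must then send $\beta$ to $\pm\beta$. Thus $\alpha\perp\beta$, which proves~(1). Moreover, $\Sigma'(f)=P_\alpha(f)+P_\beta(f)$.

\emph{Rotations.} Fix an active root $\alpha$. Let $\tilde f$ agree with $f$ on $\ker\alpha$, and let $\tilde f(h_\alpha)$ be obtained from $f(h_\alpha)$ by a small rotation in $P_\alpha(f)$. Then $\tilde f$ lies on the leaf of $D_\alpha$ through $f$, and $\tilde f\in F_0$. For any active $\beta$, the points $f$ and $\tilde f$ give the same $G'$ and $V'$, and $\tilde f(\La')\subset\Sigma'(f)$. So $\Sigma'(f)$ and $\Sigma'(\tilde f)$ are minimal generalized sections of $G'$ with a common regular point, and they coincide. Taking first $\beta=\alpha$, and then $\beta\neq\alpha$ and orthogonal complements, we obtain $P_\beta(\tilde f)=P_\beta(f)$ for every active $\beta$.

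Put $\Sigma=\Sigma(f)$ and $P_\alpha=P_\alpha(f)$. Then $\Sigma=f(\La_0)\oplus\bigoplus P_\alpha$, where $\La_0$ is the common kernel of the active roots. Let $\hat T=\prod\SO{P_\alpha}\subset\OG\Sigma$. Rotating in one plane after another, we find that $t\circ f\in F_0$ and $\Sigma(t\circ f)=\Sigma$ for all $t\in\hat T$ near the identity. The points $tf(x)$ fill an open subset of $\Sigma$, and by \eqref{normal} their normal spaces lie in $\Sigma$. Hence $\Sigma$ is a minimal generalized section, and the copolarity is $n-1$.

The point $tf(x)$ lies in $Kx$. So near $f(x)$ the $K$-orbits meet $\Sigma$ along $\hat T$-orbits. It follows that $T=(\bar G_\Sigma)^\circ$ preserves the $f(\La_0)$-component and the lengths of the $P_\alpha$-components of vectors, first locally and then, by analyticity, everywhere. Thus $T\subset\hat T$, which proves~(2).

\emph{Proof of} (3). By \eqref{normal}, the Lie algebra of $T$ is the hyperplane $\sum|u_\alpha|t_\alpha=0$ in that of $\hat T$, for suitable orientations of the planes. If $n\geq3$, the weights $t_\alpha$ of $T$ are non-zero and distinct up to sign. Hence $f(\La_0)$ and the $P_\alpha$ are the isotypical components of $T$. The normal space $f(\La)$ to the $K$-orbit at $f(x)$ is spanned by $f(\La_0)$ and the $P_\alpha$-components of $f(x)$. So $G$ determines the orbits of $K$, and hence $K$.

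Finally, let $\Pi$ be the orthogonal projection onto a $G$-invariant subspace. The vector $\Pi y$ is normal to $Gy$ for every $y$. By \eqref{normal} there is a function $\phi$ such that the $E_\alpha(f)$-component of $\Pi f(x)$ is $\phi(x)u_\alpha/\alpha(x)$ for all $\alpha$. These components are linear in $x$, so $\phi$ is a quadratic form divisible by every active root. If $n\geq3$, then $\phi=0$. Thus $\Pi y$ is normal to $Ky$ for a dense set of $y$, and the function $|\Pi y|^2$ is $K$-invariant.
\end{proof}

\subsection{From isoparametric submanifolds to toric reductions}

\begin{lem}\label{iso}
Let a connected group $G\subset\OG V$ preserve a full compact isoparametric submanifold $S$.
\begin{enumerate}
\item If $S/G$ is homeomorphic to a torus, then $G$ is orbit-equivalent to the direct product of a polar representation and a member of~\textup{(i)}, either of which may be absent.
\item If $S/G$ is an interval, then $G$ is polar, or it lies in a polar group $K$ as in Subsection~\ref{roots} and has cohomogeneity one on $F$.
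\end{enumerate}
\end{lem}

\begin{proof}
The center of the sphere containing $S$ is fixed by $G$, so we may take it to be the origin. Write $S=S_1\times\dots\times S_s$ with irreducible factors $S_j\subset V_j$; each is preserved by $G$. A homogeneous factor is a principal orbit of a polar group $K_j$ containing the restriction of $G$~\cite{PT}. An inhomogeneous factor has codimension two in $V_j$~\cite{Th}. Its multiplicities are at least two, by results of Cartan, Takagi and Dorfmeister--Neher (see~\cite[Ch.~3]{CR}), so it is simply connected.

(1) Let $S'$ be the product of the homogeneous factors, and let $K^{ss}$ be the semisimple part of the product of the corresponding $K_j$. Then $Y=S'/K^{ss}$ is a torus, on which $G$ acts by translations. The fibers of $S\to Y$ are connected and have finite fundamental group, so $H_1(S;\R)=H_1(Y;\R)$. Since $G$ is connected, the map $H_1(S;\R)\to H_1(S/G;\R)$ is onto~\cite[II.6]{Br}, and it annihilates loops in $G$-orbits. Hence
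\[\dim S/G=b_1(S/G)\leq\dim Y/G.\]
The fibers of $S\to Y/G$ are connected and $G$-invariant, so by this inequality the generic ones are $G$-orbits. Consequently all $S_j$ are homogeneous, and $G$ has the same orbits as $G\cdot K^{ss}$.

The latter group is the product of $K^{ss}$ and a central torus of $\prod K_j$. The summands for which $K_j^{ss}$ is transitive on $S_j$ split off as polar factors. By~\cite{EH}, the remaining ones are in the table in~(i).

(2) There is nothing to prove unless some factor, say $S_1$, is inhomogeneous. Let $G_1$ and $G'$ be the restrictions of $G$ to $V_1$ and $V_1^\perp$. As $G_1$ is not transitive on $S_1$, it has cohomogeneity one there, and $G'$ is transitive on the product of the other factors. Thus $G'$ is polar, $G$ has the orbits of $G_1\times G'$, and $c(G_1,V_1)=3$. The observation preceding Lemma~\ref{ext} now gives the claim.
\end{proof}

In the table in~(i), each $K_j^{ss}$ has cohomogeneity one on the principal orbits of $K_j=K_j^{ss}\cdot\U1$. By Proposition~\ref{key} and Lemma~\ref{ext}, the members of~(i) satisfy~(b). Now Lemma~\ref{iso}, Proposition~\ref{key} and Lemma~\ref{ext} show that (c) implies~(b), first for $G^\circ$ and then for $G$.

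\subsection{From toric reductions to isoparametric submanifolds}\label{necessity}
We prove that (a) implies~(c). Choose an effective representation $(H,W)$ as in~(a) with $\dim W$ minimal, and put $T=H^\circ$. Then $H$ has no proper generalized section. In particular its principal isotropy groups are trivial, and
\begin{equation}\label{dagger}
\text{$T$ does not contain $\SO P\times\{1_{P^\perp}\}$ for any plane $P\subset W$.}
\end{equation}
Indeed, otherwise the sum of $P^\perp$ and a line in $P$ would be a generalized section.

It follows that $W/T$ has no boundary (cf.~\cite[\S2]{PP}). For if $p$ lies over a stratum of codimension one, then $T_p$ is transitive on the unit sphere of $(W^{T_p})^\perp$. This space is a sum of weight planes, hence a single plane, contrary to \eqref{dagger}.

By~\cite[Prop.~3.1]{GL1}, when $W/H^\circ$ has no boundary, the orbit space of any subgroup of finite index in $G$ is isometric to that of a subgroup of finite index in $H$. So $G^\circ$ satisfies~(a). We may therefore assume that $G$ is connected.

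Splitting off Euclidean factors, we may also assume that $G$ and $H$ have no non-zero fixed vectors and that the isometry $V/G=W/H$ preserves the origins~\cite[\S5]{GL1}. Then $v$ is orthogonal to $Gv'$ if and only if $d(Gv,Gv')^2=|v|^2+|v'|^2$. Hence the isometry matches invariant orthogonal decompositions $V=\bigoplus V_j$ with such decompositions $W=\bigoplus W_j$. It also identifies the maps
\begin{equation}\label{proj}
V/G\to\prod V_j/G\qquad\text{and}\qquad W/H\to\prod W_j/H,
\end{equation}
whose components are closest point projections. In particular, (a) passes to invariant subspaces.

By induction, and by~\cite{GL2}, we may assume that $G$ is non-polar, reducible and not orbit-equivalent to a direct product. Choose $(H,W)$ minimal for this $G$. By \eqref{proj}, $H$ is reducible and is not a direct product either.

Since $G$ is connected, $H/T$ is generated by elements that act on $W/T$ as reflections~\cite[Prop.~1.2]{GL1}. Thus $H$ is generated by $T$ and by elements $w$ which fix a $T$-regular point $p$ and act on the normal space to $Tp$ as a hyperplane reflection. As principal isotropy groups are trivial, $w^2=1$. Write $W_\pm$ and $\Lt_\pm$ for the eigenspaces of $w$ and $\mathrm{Ad}_w$. Splitting $W$ into the tangent and normal spaces of $Tp$ gives $\dim W_-=\dim\Lt_-+1$.

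Let $U$ be the sum of the isotypical components of $T$ on which $\Lt_-$ acts non-trivially. We can decompose $U$ into $T$-invariant planes, of which $2a$ are interchanged in pairs by $w$, and $b$ are mapped to themselves with reversed orientation. In the Lie algebra of rotations of these planes, the $(-1)$-eigenspace $\mathfrak e$ of $\mathrm{Ad}_w$ has dimension $a+b$ and contains $\Lt_-$. Hence
\[2a+b\leq\dim W_-=\dim\Lt_-+1\leq a+b+1.\]
If $\Lt_-=\mathfrak e$, then $b=0$ by \eqref{dagger}, and $a\leq1$. If $\Lt_-\neq\mathfrak e$, then $a=0$ and $\dim\Lt_-=b-1$. So $w$ is of one of three types.
\begin{enumerate}
\item[(A)] $w$ commutes with $T$ and is the reflection along a line in $W^T$.
\item[(B)] $w$ interchanges two planes, each an isotypical component, and fixes the orthogonal complement $U^\perp$ of their sum pointwise. The line $\Lt_-$ acts only on these two planes.
\item[(C)] $w$ fixes $U^\perp$ pointwise, and $\Lt_+$ acts trivially on $U$. Thus $T=T|_U\times T|_{U^\perp}$, and $T|_U$ has codimension one in a maximal torus of $\OG U$.
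\end{enumerate}
Suppose that $T=T|_{W'}\times T|_{W''}$, where $W=W'\oplus W''$ and both summands are sums of isotypical components. In types (B) and (C), the space $U$ lies in one of the summands, by \eqref{dagger}. So each generator acts on only one summand, and $H$ is a direct product. Therefore $T$ admits no such non-trivial splitting. In particular $W^T=0$, type (A) does not occur, and $U=W$ in type~(C).

Suppose first that $\dim W=2m$ and $\dim T=m-1$. Take a non-trivial $H$-invariant decomposition $W=W_1\oplus W_2$, and split the summands into $T$-invariant planes. By \eqref{dagger}, $\Lt$ is a hyperplane of $\R^m$ that contains no coordinate axis. So $T$ restricts to a maximal torus of $\OG{W_j}$ for $j=1,2$. Hence the restriction $G_j$ of $G$ to the corresponding subspace $V_j$ is polar, of cohomogeneity $\frac12\dim W_j$. Since $c(G,V)=m+1$, the group $G$ has cohomogeneity one on the principal orbits of $G_1\times G_2$, and (c) holds.

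Otherwise all generators $w$ are of type~(B). Decompose $W$ into $T$-invariant planes, and let $\hat T$ be the corresponding maximal torus of $\OG W$. The group $H$ permutes the planes. Let $W_1,\dots,W_s$ be the sums over its orbits. In each $W_j$ the generators define a connected graph on the set of planes. Orient the planes so that the generators along a spanning tree preserve orientations. If $e_i$ generates the rotations of the $i$th plane, then $\Lt$ contains $e_i-e_k$ for any two planes in the same $W_j$. By \eqref{dagger} it does not contain $e_i+e_k$, so all generators preserve orientations.

If $s=1$, we are back in the previous case. So $s\geq2$, and since $T$ does not split, $T|_{W_j}=\hat T|_{W_j}$. Hence each $G_j=G|_{V_j}$ is polar, and $\prod H|_{W_j}=H\hat T$. Let $p\in W$ have components of distinct non-zero lengths in the planes. An element of $H$ that preserves $\hat Tp$ preserves each plane, so it lies in $\hat T$. Thus the generic fiber of \eqref{proj} is the torus $\hat T/(\hat T\cap H)$. This fiber is also the quotient by $G$ of a principal orbit of the polar group $\prod G_j$. Hence (c) holds, and (a), (b), (c) are equivalent.

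\section{The classification}

We now show that (c) and (d) are equivalent. The members of~(i) satisfy~(c), because the quotient by $\prod K_j^{ss}$ of a principal orbit of $\prod K_j$ is a torus, on which $Z$ acts by translations. The members of~(ii) satisfy~(c) by~\cite{GL2}. For (iii) and~(iv), this will be checked as they appear.

By Lemma~\ref{iso}, it remains to classify the connected non-polar subgroups $G\subset K$ of cohomogeneity one on $F$, in the notation of Subsection~\ref{roots}.

\subsection{Normalizations}
Suppose that $G$ is not transitive on a proper subproduct $\prod_{j\in J}F_j$. Then $G$ has the orbits of the direct product of its restriction to $\bigoplus_{j\in J}V_j$ with the other $K_j$, and we pass to this restriction. So we assume that
\begin{equation}\label{trans}
\text{$G$ is transitive on every proper subproduct of $F$.}
\end{equation}
It follows that the $G$-orbits in $F$ are not all invariant under any one $K_j$.

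Let $s=1$. If $G$ is irreducible, it belongs to (i) or~(ii) by~\cite{GL2}. If it is reducible, then $K$ has rank at most two by Proposition~\ref{key}, so $c(G,V)=3$. As in Subsection~\ref{sections}, we then replace $K$ by $\SO U\times\SO{U^\perp}$. Thus we may assume $s\geq2$. By Lemma~\ref{iso}(1), we may also assume that $F/G$ is an interval.

Finally, we take $G$ to be the maximal connected subgroup of $K$ with the given orbits. A connected group of isometries of an interval is trivial, so $G$ contains the identity component of its centralizer in $K$.

\subsection{The summands}
Let $G_j\subset K_j$ be the restriction of $G$ to $V_j$. It is transitive on $F_j$ and contains the connected center of $K_j$.

\begin{lem}\label{summands}
Either $G_j$ is transitive on the unit sphere of $V_j$, or it is one of the following:
\begin{enumerate}
\item $\SO2\times\SO n$ with $n\geq3$, $\SO2\times\G$ or $\SO2\times\Spin7$, acting on a real tensor product;
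\item $\mathbf S(\U2\times\U n)$ on $\C^2\otimes_\C\C^n$ or $\SP2\times\SP n$ on $\Q^2\otimes_\Q\Q^n$, with $n\geq2$;
\item $\SP2$ on $\mathfrak{sp}(2)$, $\U5$ on $\Lambda^2\C^5$, or $\U1\cdot\Spin{10}$ on $\C^{16}$;
\item $\SO3\times\SO7$ on $\R^3\otimes\R^7$, or $\SO4\times\SO8$ on $\R^4\otimes\R^8$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tilde L\subset K_j$ be the image of the isotropy group of $G$ at a point of $\prod_{i\neq j}F_i$, and put $L=\tilde L^\circ$. By \eqref{trans}, $F/G=F_j/\tilde L$. So Proposition~\ref{key} applies to $L\subset K_j$. Let $r$ be the rank of $K_j$, that is, its cohomogeneity on $V_j$.

If $r=2$, the Weyl group of $K_j$ preserves a pair of orthogonal root lines, so it is of type $B_2$. The corresponding isotropy representations, and their orbit-equivalent subgroups containing the connected center~\cite{EH}, are those in (1), (2) and~(3).

If $r\geq3$, then $L$ is irreducible and non-polar, of cohomogeneity at least four. By~\cite{GL2}, it appears in the last four lines of the table in~(i) or in the last two lines of~(ii). Moreover, $L$ determines $K_j$. In the first case $L=K_j^{ss}$, and $\tilde L$ acts on the circle $F_j/L$ by rotations. This is impossible, since $F/G$ is an interval. In the second case $K_j$ is as in~(4), and $G_j=K_j$ by~\cite{EH}.
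\end{proof}

The connected groups transitive on spheres are $\SO n$, $\SU n$, $\U n$, $\SP n$, $\SP n\U1$, $\SP n\SP1$, $\G$, $\Spin7$ and $\Spin9$~\cite[7.13]{Be}. We call a simple factor of $G$ \emph{shared} if it acts non-trivially on at least two of the $V_j$.

\subsection{Shared factors of rank at least two}
Let $Q$ be such a factor. If it acts non-trivially on $V_j$, let $C_j$ be the identity component of its centralizer in $K_j$. Then $G_j\subset Q\cdot C_j$, and $F_j/C_j$ is a homogeneous space $Q/A_j$. By Lemma~\ref{summands}, the possibilities are the following, up to automorphisms of $Q$.
{\footnotesize
\setlength{\extrarowheight}{2pt}
\[\begin{array}{|c|c|c|c|c|}
\hline
Q & V_j & C_j & A_j^\circ & \textsl{Conditions}\\
\hline
\Spin n & \R^n\otimes\R^k & \SO k & \Spin{n-k} &
\begin{array}{c}n\geq5,\ k\leq2,\ \text{or}\\ (n,k)=(7,3),(8,4)\end{array}\\
\SU n & \C^n\otimes_\C\C^k & \U k & \mathbf S(\U1^k\times\U{n-k}) & n\geq3,\ k\leq2\\
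\SP n & \Q^n\otimes_\Q\Q^k & \SP k & \SP1^k\times\SP{n-k} & n\geq3,\ k\leq2\\
\G & \R^7\otimes\R^k & \SO k & \SU3;\ \SU2 & k=1;\ 2\\
\Spin7 & \R^8\otimes\R^k & \SO k & \G;\ \SU3 & k=1;\ 2\\
\hline
\SP2 & \Q^2\otimes_\Q\Q^k & \SP k & \SP1^2 & k\geq1\\
\SP2 & \mathfrak{sp}(2) & 1 & \U1^2 & -\\
\SU5 & \Lambda^2\C^5 & \U1 & \SU2^2\cdot\U1 & -\\
\Spin9 & \R^{16} & 1 & \Spin7 & -\\
\Spin{10} & \C^{16} & \U1 & \SU4\cdot\U1 & -\\
\hline
\end{array}\]}

Let $Q$ act non-trivially on $V_1$ and $V_2$. The cohomogeneity of $C_1\times Q\times C_2$ on $F_1\times F_2$ is
\[d=\dim A_1\backslash Q/A_2\ \geq\ \dim Q-\dim A_1-\dim A_2.\]
This group contains the restriction of $G$, so $d\leq1$. If $d=1$, then $s=2$ by \eqref{trans}, and $G$ has the orbits of $C_1\times Q\times C_2$. Conversely, every pair with $d=1$ gives a representation satisfying~(c). We go through the pairs.

\smallskip
\emph{Two summands from the upper part of the table, built on the same $Q$-module $\mathbf F^n$.} Here $Q/A_1$ maps equivariantly onto the projective space $\mathbf FP^{n-1}$. If $k\geq2$ for $V_2$, then $A_2^\circ$ preserves three mutually orthogonal non-zero subspaces of $\mathbf F^n$, so $d\geq2$. By symmetry, $k=1$ for both summands, and then $d=1$. For $\mathbf F=\C$ and $\mathbf F=\Q$ we obtain the first two lines of~(iii). For $\mathbf F=\R$, the group $G$ has the orbits of $\SO n$ on $\R^n\oplus\R^n=\C^n$, a member of~(i).

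\smallskip
\emph{$Q=\SP2=\Spin5$.} We need $\dim A_1+\dim A_2\geq9$. This excludes $\mathfrak{sp}(2)$, and forces $A_1^\circ=\Spin4$, say. Since $\Spin3$ has cohomogeneity two on $Q/\Spin4=S^4$, also $A_2^\circ=\Spin4$, and $d=1$. So each summand is $\R^5$ or $\Q^2\otimes_\Q\Q^k$. Apart from $\R^5\oplus\R^5$, these are lines 3 and~4 of~(iii).

\smallskip
\emph{$Q=\SU5$ and $V_1=\Lambda^2\C^5$.} The group $A_1^\circ$ preserves a decomposition $\C^2\oplus\C^2\oplus\C$, so it has cohomogeneity at least two on $\C P^4$. This excludes $V_2=\C^5\otimes_\C\C^k$. For $V_2=\Lambda^2\C^5$ we have $d\geq24-14$.

\smallskip
\emph{$Q=\Spin n$ with $n=6,7,8$, and summands built on different modules.} We may write $V_2=\R^n\otimes\R^k$, and $V_1=\C^4\otimes_\C\C^l$ if $n=6$, or $V_1=\R^8\otimes\R^l$ with a spin module $\R^8$ if $n=7,8$. For $n=8$ we may assume $l\leq k$, by triality.

Let $l=1$. The group $\Spin5$ is transitive on $F_1=S^7$, while $\Spin4$ acts as $\SP1\times\SP1$ on $\Q\oplus\Q$ and has cohomogeneity one on $F_1/C_1$. Hence $d=0$ if $n-k\geq5$, and $d=1$ if $n-k=4$. The latter gives lines 5, 7 and~9 of~(iii).

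Let $l\geq2$. If $n=6$, then $A_1^\circ$ acts on $\R^6$ as $\SO2\times\U2$. So $d=1$ for $k=1$, and $d\geq15-5-6$ for $k=2$. If $n=7$, then $A_1^\circ=\SU3$ acts on $\R^7=\R\oplus\C^3$. So $d=1$ for $k=1$, and $d\geq21-8-10$ for $k\geq2$. If $n=8$ and $k=l=2$, then $A_1^\circ$ acts on the module $\R^8$ of $V_2$ as $\SU4$. Its cohomogeneity on orthonormal $2$-frames is that of $\SU3$ on $S^6$, so $d=1$. If $n=8$ and $k\geq3$, then $d\geq28-15-10$. We have obtained lines 6, 8 and~10 of~(iii).

\smallskip
\emph{$Q=\Spin9$ and $V_1=\R^{16}$.} For $V_2=\R^9$, the group $\Spin8$ has cohomogeneity one on the unit sphere of $\R^8_+\oplus\R^8_-$. This is line~12. For $V_2=\R^9\otimes\R^2$ and $V_2=\R^{16}$, the group $A_2^\circ=\Spin7$ acts on $V_1$ as $\R^8\oplus\R^8$ and $\R\oplus\R^7\oplus\R^8$, respectively. Both have three independent quadratic invariants, so $d\geq2$.

\smallskip
\emph{$Q=\Spin{10}$ and $V_1=\C^{16}$.} Here $d=c(\U1\times A_2^\circ,\C^{16})-2$. For $V_2=\R^{10}$, this action is the first line of~(ii), so $d=1$. This is line~13. For $V_2=\R^{10}\otimes\R^2$, it is the action of $\U1\times\Spin8$ on $\C^8_+\oplus\C^8_-$. Each summand has cohomogeneity two, so $d\geq2$. For $V_2=\C^{16}$ we have $d\geq45-32$.

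\subsection{Triality}
It remains to consider a factor $Q$ with $d=0$ for every pair of summands on which it acts. Then $Q=\Spin n$ with $n=6,7,8$. In each pair the summands are built on different modules, and one of them, say $V_1$, is $8$-dimensional with the isotropy groups of $Q$ on $F_2$ transitive on $F_1$.

If $Q$ acted only on $V_1$ and $V_2$, all $G$-orbits would be $K_1$-invariant, contrary to \eqref{trans}. So $Q$ acts on three summands, built on three different modules. This forces $n=8$, and we may assume that
\[V_1=\R^8_+,\qquad V_2=\R^8_-,\qquad V_3=\R^8_0\otimes\R^k.\]
The group $Q$ is transitive on $F_1\times F_2$ with isotropy $\G$, and $\G$ fixes a unit vector in $\R^8_0$. The squared inner products of this vector with the members of an orthonormal $k$-frame are $k$ independent invariants on $F_3/C_3$. Hence $k=1$. In that case $Q$ has cohomogeneity one on $F_1\times F_2\times F_3$. So $s=3$ by \eqref{trans}, and we obtain line~11 of~(iii).

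\subsection{Chains and cycles}
Assume now that all shared factors have rank one. Let $v$ be their number and $Q$ their product. The connected center of each $G_j$, acting on $V_j$ alone, centralizes $G$ and so lies in $G$. Therefore $G=Q\cdot N_1\cdots N_s$, where $N_j$ is normal and acts only on $V_j$. Put $B_j=F_j/N_j$, so that $F/G=(\prod B_j)/Q$. By \eqref{trans}, no $B_j$ is a point. Hence the number $e_j$ of shared factors acting on $V_j$ is positive.

The case $G_j=\SP m\SP1$ with $m\geq2$ cannot occur, because $\SP m\subset N_j$ would be transitive on $F_j$. Neither can $G_j=\SU2$ on $\C^2$, because $G$ contains its connected centralizer. If $G_j=\SO4$ on $\Q$, then both factors are shared, as each is transitive on $F_j$. By Lemma~\ref{summands}, we are left with the following.
\[\begin{array}{|c|c|c|c|}
\hline
V_j & e_j & \dim B_j & \dim B_j-\frac32e_j\\
\hline
\Q & 2 & 3 & 0\\
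\R^3,\quad\C^m\otimes_\C\C^2\ (m\geq1) & 1 & 2 & 1/2\\
\C^2\otimes_\C\C^2=\R^2\otimes\R^4 & 2 & 5 & 2\\
\R^2\otimes\R^3,\quad\R^3\otimes\R^7,\quad\R^4\otimes\R^8 & 1\text{ or }2 & 3e_j & \geq3/2\\
\hline
\end{array}\]
Let the $i$th shared factor act on $m_i\geq2$ summands. Then $\sum m_i=\sum e_j$, so
\[1\geq\sum_j\dim B_j-3v=\sum_j\Bigl(\dim B_j-\frac32e_j\Bigr)+\frac32\sum_i(m_i-2).\]
Hence all $m_i$ equal $2$, and only the first two lines of the table occur.

Consider the graph whose vertices are the summands and whose edges are the shared factors. It is connected, for otherwise \eqref{trans} would make $G$ transitive on $F$. Its vertices have degree two (first line) or one (second line). So it is a cycle or a path. After conjugating some of the quaternionic coordinates, $G$ is accordingly a cycle or a chain in the sense of~(iv).

Conversely, use the factors $\SP1$ successively to move points of the spheres $S^3\subset\Q$ to $1$. For a cycle, this identifies $F/G$ with the space of conjugacy classes of $\SP1$. For a chain, it identifies $F/G$ with $(S^2\times S^2)/\SP1$. Both are intervals. This completes the proof of Theorem~\ref{main}.\qed

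\subsection{Proof of Corollary~\ref{cor}}
Let $\Sigma$ be a minimal generalized section of $G$. A generalized section of $\bar G_\Sigma$ is also one of $G$, so $\bar G_\Sigma$ has no proper ones. As in Subsection~\ref{necessity}, $\Sigma/(\bar G_\Sigma)^\circ$ has no boundary. By~\cite[Prop.~1.1]{GL1}, it follows that $\dim\Sigma\leq\dim V'$ for every representation $(G',V')$ with isometric orbit space. Hence
\[\dim\bar G_\Sigma=\dim\Sigma-\dim V/G\leq\dim V'-\dim V'/G'\leq\dim G',\]
so copolarity and abstract copolarity agree. If $(G',V')$ is a minimal reduction, it satisfies (a) and hence~(b). The group induced on its minimal generalized section is a subquotient of $G'$ of the same dimension, so $(G')^\circ$ is a torus.

For the members of (ii), (iii) and~(iv), condition \eqref{trans} holds, so every $K_j$ has an active root. By Proposition~\ref{key}(1), the number of active roots is then $\dim\La=c-1$, and by Proposition~\ref{key}(2) the copolarity is $c-2$.\qed

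\begin{thebibliography}{GOT}

\bibitem[BCO]{BCO} J.~Berndt, S.~Console and C.~Olmos, \emph{Submanifolds and holonomy}, Chapman \& Hall/CRC, 2003.

\bibitem[Be]{Be} A.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[Br]{Br} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CR]{CR} T.~Cecil and P.~Ryan, \emph{Geometry of hypersurfaces}, Springer, 2015.

\bibitem[D]{D} J.~Dadok, \emph{Polar coordinates induced by actions of compact Lie groups}, Trans. Amer. Math. Soc. \textbf{288} (1985), 125--137.

\bibitem[EH]{EH} J.-H.~Eschenburg and E.~Heintze, \emph{On the classification of polar representations}, Math. Z. \textbf{232} (1999), 391--398.

\bibitem[GL1]{GL1} C.~Gorodski and A.~Lytchak, \emph{On orbit spaces of representations of compact Lie groups}, J. Reine Angew. Math. \textbf{691} (2014), 61--100. Numbering as in arXiv:1109.1739.

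\bibitem[GL2]{GL2} C.~Gorodski and A.~Lytchak, \emph{Representations whose minimal reduction has a toric identity component}, Proc. Amer. Math. Soc. \textbf{143} (2015), 379--386; arXiv:1212.5706.

\bibitem[GOT]{GOT} C.~Gorodski, C.~Olmos and R.~Tojeiro, \emph{Copolarity of isometric actions}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1585--1608.

\bibitem[Ko]{Ko} A.~Kollross, \emph{Hyperpolar actions on reducible symmetric spaces}, Transform. Groups \textbf{22} (2017), 207--228; arXiv:1412.2626.

\bibitem[PT]{PT} R.~Palais and C.-L.~Terng, \emph{Critical point theory and submanifold geometry}, Lecture Notes in Math. 1353, Springer, 1988.

\bibitem[Pan]{Pan} F.~Panelli, \emph{Representations admitting a toric reduction}, Ph.D. thesis, Universit\`a di Firenze.

\bibitem[PP]{PP} F.~Panelli and C.~Pomrehn, \emph{Representations of abstract copolarity one and two}, arXiv:1704.08985.

\bibitem[Str]{Str} E.~Straume, \emph{On the invariant theory and geometry of compact linear groups of cohomogeneity $\leq3$}, Differential Geom. Appl. \textbf{4} (1994), 1--23.

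\bibitem[Th]{Th} G.~Thorbergsson, \emph{Isoparametric foliations and their buildings}, Ann. of Math. \textbf{133} (1991), 429--446.

\end{thebibliography}

\end{document}
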